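\documentclass[leqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\def\s{\mathbb{S}}
\def\r{\mathbb{R}}
\def\c{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[HSL self-similar surfaces: a short proof]{A short proof of the classification of Hamiltonian stationary Lagrangian self-similar surfaces in $\c^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Castro and Lerma's classification of the Hamiltonian stationary Lagrangian self-similar solutions of mean curvature flow in $\c^2$. A moving frame made from the position vector reduces the problem to diagonalizing a real symmetric $2\times 2$ matrix.
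\end{abstract}

\maketitle

\section{Introduction}

A submanifold of Euclidean space moves by homotheties under mean curvature flow when its mean curvature vector and its position vector are related by $H=a\phi^\perp$ for a constant $a\neq0$. The shrinking solutions of this equation model the singularities of the flow, as a consequence of Huisken's monotonicity formula \cite{Hu}. Since the flow keeps a Lagrangian submanifold of $\c^n$ Lagrangian \cite{S}, it is natural to look for Lagrangian solutions.

Anciaux \cite{A} found such solutions foliated by spheres. Lee and Wang \cite{LW1}, \cite{LW2} obtained others by rotating real quadrics, and Joyce, Lee and Tsui \cite{JLT} extended both constructions. The examples of Lee and Wang are also Hamiltonian stationary. In 2009 Castro and Lerma \cite[Theorem 1]{CL} determined all the Hamiltonian stationary self-similar surfaces in $\c^2$. Their theorem is the starting point of the recent classification by T.-K.~Lee and Y.-I.~Lee \cite{LL} of the Hamiltonian stable shrinkers in this class.

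The proof in \cite{CL} is the only one we know. It introduces a cubic differential and uses the Frenet equations together with their compatibility conditions. It then derives nonlinear differential equations for $|\phi|^2$ and for the metric, finds a first integral, and establishes third order identities for $\phi$. Finally it integrates the Frenet equations in four separate cases.

The proof given here (Theorem \ref{main}) needs none of these steps. A nonzero vector of $\c^2$ extends in only one way to a Hermitian orthogonal basis with prescribed determinant. We apply this to the position vector, letting the Lagrangian angle prescribe the argument of the determinant. The derivatives of the resulting frame involve only first derivatives of $\phi$, so the hypotheses determine them directly. They form a linear system, and its shape alone shows that the surface is a rotated conic. The different families in the classification are just the different kinds of conic. The argument also shows that $H$ has no zeros unless the surface is planar, so the conclusion holds around every point.

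Several ingredients are borrowed. The coordinates adapted to the Lagrangian angle, and the observation that $|\phi|^2$ depends on only one of them, come from \cite{CL}; we reprove what we need. Equation (\ref{CR}) below is a form of the quaternionic description of Lagrangian surfaces of H\'elein and Romon \cite{HR}. The description of the examples by conics is that of \cite{LW2}. What we add is the use of the frame just described.

\section{Lagrangian surfaces and the Lagrangian angle}

For $z,w\in\c^2$ we write $(z,w)=z_1\bar w_1+z_2\bar w_2$ and $\det(z,w)=z_1w_2-z_2w_1$. The Euclidean metric is $\langle z,w\rangle=\re(z,w)$, and $\langle z,iw\rangle=\im(z,w)$.

Let $\phi:M\to\c^2$ be a smooth immersion of a connected surface, with second fundamental form $\sigma$ and mean curvature vector $H=\frac12\operatorname{trace}\sigma$. We identify tangent vectors with their images in $\c^2$. The immersion is {\em Lagrangian} if $\im(v,w)=0$ for all tangent vectors $v,w$ at each point; multiplication by $i$ then maps the tangent plane onto the normal plane. After a local choice of orientation, the {\em Lagrangian angle} $\beta$ is defined by $\det(e_1,e_2)=e^{i\beta}$, where $e_1,e_2$ is a positive orthonormal tangent frame. We use the standard formulas (see \cite{HL}, \cite{SW})
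\begin{equation}\label{beta}
\Delta\phi=2H=i\nabla\beta .
\end{equation}
A Lagrangian immersion is {\em Hamiltonian stationary} (HSL) if $\Delta\beta=0$. This is the Euler--Lagrange equation of the area for Hamiltonian variations \cite{O}.

At each point of $M$ where $\beta$ has been chosen, we put
\[
v^*=i\,e^{i\beta}\,(\bar v_2,-\bar v_1),\qquad v\in\c^2 .
\]
The map $v\mapsto v^*$ is conjugate linear, and
\[
v^{**}=-v,\qquad (v,v^*)=0,\qquad |v^*|=|v|,\qquad \det(v,iv^*)=e^{i\beta}|v|^2 .
\]
In positively oriented isothermal coordinates $(x,y)$ we have $(\phi_x,\phi_y)=0$ and $\det(\phi_x,\phi_y)=e^{i\beta}|\phi_x|^2$. These two conditions determine $\phi_y$ from $\phi_x$, so
\begin{equation}\label{CR}
\phi_y=i(\phi_x)^*,\qquad\text{and hence}\qquad (\phi_x)^*=-i\phi_y,\quad (\phi_y)^*=i\phi_x .
\end{equation}

\section{Self-similar solutions}

\begin{definition}
The immersion $\phi$ is self-similar if
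\begin{equation}\label{ss}
H=a\,\phi^\perp
\end{equation}
for a constant $a\neq0$, where $\phi^\perp$ is the normal part of $\phi$. It is a self-expander if $a>0$ and a self-shrinker if $a<0$.
\end{definition}

From now on $c=-1/(2a)$. If $\phi$ is Lagrangian and $v$ is tangent, then (\ref{beta}) gives $2\langle H,iv\rangle=d\beta(v)$, while $\langle\phi,iv\rangle=-\im(v,\phi)$. Thus (\ref{ss}) is equivalent to
\begin{equation}\label{liouville}
\im(d\phi,\phi)=c\,d\beta .
\end{equation}

A Lagrangian plane through the origin is HSL and satisfies (\ref{ss}) for every $a$. These trivial solutions are tacitly left out of \cite[Theorem 1]{CL}. They are the only minimal ones.

\begin{proposition}\label{plane}
If $\phi$ is self-similar and $H\equiv0$, then $\phi(M)$ lies in a plane through the origin.
\end{proposition}

\begin{proof}
The vector $\phi$ is everywhere tangent, and the normal part of its derivative gives $\sigma(\phi,\cdot)=0$. As $\sigma$ is trace free, it vanishes wherever $\phi\neq0$, which is a dense set. So $\phi(M)$ lies in a plane, and this plane contains the origin because $\phi$ is tangent to it.
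\end{proof}

\section{The examples}

The list of Castro and Lerma consists of the cylinder $\s^1(\sqrt c)\times\r$ and the Clifford torus $\s^1(\sqrt c)\times\s^1(\sqrt c)$, both for $a<0$, together with three families:
\begin{align*}
\Phi_\delta(s,t)&=\tfrac1{\sqrt{2a}}\left(i\sinh\delta\,\cosh t\;e^{-is/\cosh\delta},\ \tanh\delta\,\sinh t\;e^{is\cosh\delta}\right),\\
\Upsilon_\gamma(s,t)&=\tfrac1{\sqrt{-2a}}\left(-i\sin\gamma\,\cosh t\;e^{is/\cos\gamma},\ \tan\gamma\,\sinh t\;e^{-is\cos\gamma}\right),\\
\Psi_\nu(s,t)&=\tfrac1{\sqrt{-2a}}\left(\cosh\nu\,\cos s\;e^{it/\sinh\nu},\ \coth\nu\,\sin s\;e^{it\sinh\nu}\right).
\end{align*}
Here $a>0$ in the first family and $a<0$ in the other two, and $\delta>0$, $0<\gamma<\pi/2$, $\nu>0$.

A single formula covers the whole list (see \cite[Proposition 2.1 and Remark 2.1]{LW2} and \cite[Remarks 3 and 5]{CL}). For a real number $\lambda$ with the sign of $c$, consider the conic
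\[
\Gamma_\lambda=\{u\in\r^2:\ \lambda u_1^2+(1-\lambda)u_2^2=c\}
\]
and the map
\[
X_\lambda:\r\times\Gamma_\lambda\to\c^2,\qquad
X_\lambda(x,u)=\left(u_1e^{i\lambda x},\,u_2e^{i(1-\lambda)x}\right).
\]

\begin{proposition}\label{examples}
The map $X_\lambda$ is an HSL immersion satisfying {\rm(\ref{ss})}. Up to reparametrization and a unitary transformation, its restriction to a component of $\r\times\Gamma_\lambda$ is some $\Phi_\delta$ if $\lambda<0$, some $\Psi_\nu$ if $0<\lambda<1$, the cylinder if $\lambda=1$, and some $\Upsilon_\gamma$ if $\lambda>1$. For $\lambda=1/2$ it is the Clifford torus.
\end{proposition}

\begin{proof}
Write $X=X_\lambda$ and parametrize a component of $\Gamma_\lambda$ by a solution $u(y)$ of $u'=((\lambda-1)u_2,\lambda u_1)$. Then $(X_x,X_y)=0$, $|X_x|=|X_y|>0$ and $\det(X_x,X_y)=ie^{ix}|X_x|^2$. So $X$ is conformal and Lagrangian, with harmonic angle $\beta=x+\pi/2$. Since $(X_x,X)=ic$ and $(X_y,X)$ is real, (\ref{liouville}) holds.

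The three families result from the following substitutions, up to a factor $\pm1$ or $\pm i$ in the first coordinate.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 & \lambda & u/\sqrt{|c|} & x\\ \hline
\Phi_\delta & -1/\sinh^2\delta & (\pm\sinh\delta\cosh t,\ \tanh\delta\sinh t) & s\sinh^2\delta/\cosh\delta\\
\Psi_\nu & 1/\cosh^2\nu & (\cosh\nu\cos s,\ \coth\nu\sin s) & t\cosh^2\nu/\sinh\nu\\
\Upsilon_\gamma & 1/\sin^2\gamma & (\pm\sin\gamma\cosh t,\ \tan\gamma\sinh t) & s\sin^2\gamma/\cos\gamma
\end{array}
\]
For $\lambda=1$ we get $(\pm\sqrt c\,e^{ix},u_2)$. For $\lambda=1/2$ we get $\sqrt{2c}\,e^{ix/2}(\cos s,\sin s)$, which the unitary map $(z_1,z_2)\mapsto(z_1+iz_2,z_1-iz_2)/\sqrt2$ sends to the Clifford torus.
\end{proof}

\section{Classification}

We say that $\phi$ is {\em locally congruent} to an immersion $X$ if, near each point of $M$, it has the form $U\circ X\circ\tau$ with $U$ unitary and $\tau$ a local diffeomorphism.

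\begin{theorem}[Castro--Lerma]\label{main}
Let $\phi:M\to\c^2$ be an HSL immersion of a connected surface with $H=a\phi^\perp$, $a\neq0$, whose image does not lie in a plane through the origin. Then $H$ has no zeros and $\phi$ is locally congruent to some $X_\lambda$. Consequently:
\begin{itemize}
\item[(a)] if $a>0$, then $\phi$ is locally congruent to $\Phi_\delta$ for some $\delta>0$;
\item[(b)] if $a<0$, then $\phi$ is locally congruent to the cylinder $\s^1(\frac1{\sqrt{-2a}})\times\r$, to the Clifford torus $\s^1(\frac1{\sqrt{-2a}})\times\s^1(\frac1{\sqrt{-2a}})$, to $\Upsilon_\gamma$ for some $0<\gamma<\pi/2$, or to $\Psi_\nu$ for some $\nu>0$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{plane} there are points where $H\neq0$. Let $p$ be any one of them.

\smallskip
{\em Step 1: coordinates.} The function $x=\beta-\beta(p)$ is harmonic and $dx\neq0$ at $p$. Together with its harmonic conjugate $y$, it gives positively oriented isothermal coordinates on a square centered at $p=(0,0)$. There $\nabla\beta=\phi_x/|\phi_x|^2$, so (\ref{beta}) and (\ref{liouville}) read
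\begin{equation}\label{basic}
\phi_{xx}+\phi_{yy}=i\phi_x,\qquad \im(\phi_x,\phi)=c,\qquad \im(\phi_y,\phi)=0 .
\end{equation}
In particular $g=|\phi|^2$ is positive. We differentiate the second equation in $x$ and the third in $y$, and add:
\[
0=\im(\phi_{xx}+\phi_{yy},\phi)=\re(\phi_x,\phi)=g_x/2 .
\]
Hence $g=g(y)$ and
\begin{equation}\label{products}
(\phi_x,\phi)=i\,r\,g,\qquad(\phi_y,\phi)=q\,g,
\end{equation}
where $r=c/g$ and $q=g'/(2g)$ are real functions of $y$ alone.

\smallskip
{\em Step 2: the frame.} The vectors $\phi$ and $\eta=\phi^*$ form a Hermitian orthogonal basis of $\c^2$. By (\ref{products}), $\phi_x=ir\phi+w\eta$ for some complex function $w$. Then (\ref{CR}) gives $\phi_y=-i\bar w\phi+r\eta$, and (\ref{products}) forces $w=-iq$. Moreover, differentiating $\eta=ie^{i\beta}(\bar\phi_2,-\bar\phi_1)$ and using (\ref{CR}) gives $\eta_x=i\eta-i\phi_y$ and $\eta_y=i\phi_x$. So the matrix $F$ with columns $\phi$ and $\eta$ satisfies
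\begin{equation}\label{frame}
F_x=iFS,\quad F_y=FT,\qquad
S=\begin{pmatrix}r&-q\\-q&1-r\end{pmatrix},\quad
T=\begin{pmatrix}q&-r\\r&q\end{pmatrix}.
\end{equation}

\smallskip
{\em Step 3: the conic.} The matrices $S$ and $T$ are real and depend only on $y$. Solving (\ref{frame}) first along the $x$-axis and then along vertical lines, we obtain
\[
F(x,y)=F(0,0)\,e^{ixS(0)}\,R(y),
\]
where $R$ is the real matrix defined by $R'=RT$, $R(0)=I$. As $S(0)$ is symmetric with trace $1$, it equals $O\diag(\lambda,1-\lambda)\,O^{-1}$ for some real $\lambda$ and some real orthogonal $O$. The matrix $U=F(0,0)\,O/\sqrt{g(0)}$ is unitary, and the first column of $F$ is
\begin{equation}\label{solution}
\phi(x,y)=U\left(u_1(y)\,e^{i\lambda x},\ u_2(y)\,e^{i(1-\lambda)x}\right),
\end{equation}
where $u(y)\in\r^2$ is the first column of $\sqrt{g(0)}\,O^{-1}R(y)$. The equation $\im(\phi_x,\phi)=c$ now says
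\[
\lambda u_1^2+(1-\lambda)u_2^2=c .
\]
One of $\lambda$, $1-\lambda$ therefore has the sign of $c$, and we order the eigenvalues so that $\lambda$ does. Thus $\phi=U\circ X_\lambda\circ\tau$ near $p$, where $\tau(x,y)=(x,u(y))$ is a local diffeomorphism because $\phi$ is an immersion.

\smallskip
{\em Step 4: $H$ has no zeros.} By (\ref{beta}) and (\ref{solution}), near $p$ we have
\[
\frac1{4|H|^2}=|\phi_x|^2=\lambda^2u_1^2+(1-\lambda)^2u_2^2=c-k\,|\phi|^2,\qquad k=\lambda(1-\lambda).
\]
Since $\phi\neq0$, this identity determines $k$ as a function on $\{H\neq0\}$. That function is locally constant, hence constant on any component $V$ of $\{H\neq0\}$. By continuity, $4|H|^2(c-k|\phi|^2)=1$ on the closure of $V$. So $V$ is closed as well as open, and $V=M$. Steps 1--3 therefore apply at every point, always with the same pair $\{\lambda,1-\lambda\}$.

\smallskip
Finally, $\lambda<0$ if $a>0$ and $\lambda>0$ if $a<0$, so (a) and (b) follow from Proposition \ref{examples}.
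\end{proof}

The compact solutions, which are also described in \cite{CL}, can be read off as follows.

\begin{corollary}
If $M$ is a closed connected surface and $\phi:M\to\c^2$ is HSL and self-similar, then $\phi(M)$ is a unitary image of $\Psi_\nu(\r^2)$ for some $\nu$ with $\sinh^2\nu$ rational.
\end{corollary}

\begin{proof}
A closed surface cannot be immersed in a plane, so Theorem \ref{main} applies. We may assume that $U=I$ in (\ref{solution}) near some point. On the universal cover $\widetilde M$ the function $x$ is globally defined, and $\phi$ is real analytic by the first equation in (\ref{basic}). The analytic map $u=(e^{-i\lambda x}\phi_1,e^{-i(1-\lambda)x}\phi_2)$ takes values in $\Gamma_\lambda$ on an open set, hence everywhere. So $\phi=X_\lambda\circ\tau$, where $\tau=(x,u):\widetilde M\to\r\times\Gamma_\lambda$ is a local isometry for the induced metrics. Since $\widetilde M$ is complete, $\tau$ maps onto a component.

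As $\phi(M)$ is bounded, $\Gamma_\lambda$ is an ellipse, that is, $\lambda=1/\cosh^2\nu$ for some $\nu>0$. If $\lambda$ were irrational, the compact set $\phi(M)$ would be dense in, and so equal to, the three-dimensional ellipsoid $\lambda|z_1|^2+(1-\lambda)|z_2|^2=c$. This is impossible for an immersed surface.
\end{proof}

\end{document}
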